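\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{Odd $9$-colorings of planar graphs from distance layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is odd if every non-isolated vertex sees some color an odd number of times among its neighbors. Petru\v{s}evski and \v{S}krekovski showed by discharging that nine colors suffice for planar graphs. We give a one-page direct proof, in which every non-isolated vertex even sees some color exactly once. It needs no discharging, and neither the Four nor the Five Color Theorem. The only coloring fact involved is that outerplanar graphs are $3$-colorable, and its proof is included.
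\end{abstract}

\section{Introduction}

Graphs are finite and simple; in particular, loops and repeated edges created by a contraction are discarded. Undefined terms are as in~\cite{BonMur08}. A proper vertex coloring of a graph $G$ is \textit{odd} if the neighborhood $N(v)$ of every non-isolated vertex $v$ contains some color an odd number of times. It is \textit{conflict-free} if every such neighborhood contains some color exactly once. The least numbers of colors in proper colorings of these two kinds are denoted by $\chi_o(G)$ and $\chi_{\rm pcf}(G)$, respectively. Clearly $\chi_o(G)\leq\chi_{\rm pcf}(G)$.

\medskip

The parameter $\chi_o$ is due to Petru\v{s}evski and \v{S}krekovski~\cite{PetSkr22}, who observed that $\chi_o(C_5)=5$ and posed the following.

\begin{conjecture}[\cite{PetSkr22}]
\label{conj:five}
Every planar graph has an odd coloring with at most five colors.
\end{conjecture}

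Their main theorem says that nine colors are enough, and its proof is a discharging argument in eleven claims. Caro, Petru\v{s}evski and \v{S}krekovski~\cite{CarPetSkr22} derived the same bound from a theorem of Aashtab et al.~\cite{AasAkbGhaShi23} on partitions into odd forests, which rests on the Four Color Theorem (4CT). By adding a discharging argument to this approach, Petr and Portier~\cite{PetPor23} reached eight colors. Fabrici et al.~\cite{FabLuzRinSot23} gave a short proof that planar graphs satisfy $\chi_{\rm pcf}\leq 4+4$, applying the 4CT to two auxiliary graphs. Recently, Jim\'enez, Lintzmayer and Sambinelli~\cite{JimLinSam26} obtained $\chi_{\rm pcf}\leq 3+4$. They spend three colors on an independent set, built by the iterated elimination of distance-three sets of Abel et al.~\cite{Abe18}, and apply the 4CT to a minor on the remaining vertices. If the Five Color Theorem replaces the 4CT, the last two arguments give ten and eight colors, respectively.

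\medskip

Our aim is not to lower these bounds, but to show that the theorem of~\cite{PetSkr22} follows from one explicit construction, with no coloring theorem for planar graphs behind it.

\begin{theorem}
\label{thm:main}
If $G$ is a planar graph, then $\chi_o(G)\leq\chi_{\rm pcf}(G)\leq 9$.
\end{theorem}

The number nine arises as $3\cdot3$. We split $G$ into distance layers, contract each layer into the preceding one, color the resulting outerplanar graphs with three colors, and use three palettes in rotation. The ingredients are known separately. Contracting a vertex into a chosen neighbor, so that the color of this neighbor becomes unique in its neighborhood, is a device of Abel et al.~\cite{Abe18}, also used in~\cite{JimLinSam26}. Coloring a distance layer with the help of a contraction of all earlier layers goes back to Wagner~\cite{Wag64}. Periodic reuse of palettes along a layering is standard, and layerings have been applied to conflict-free and parity colorings, with larger bounds, in~\cite{Goe25,Liu24}. We have not seen them combined as below.

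Section~2 contains the whole proof, and Section~3 adds a remark and a problem.

\section{Proof of Theorem~\ref{thm:main}}

Components can be colored separately and isolated vertices arbitrarily, so let $G$ be a connected planar graph with an edge $xy$. For $i\geq0$, the \textit{layer} $L_i$ consists of the vertices at distance $i$ from the set $\{x,y\}$. Thus $L_0=\{x,y\}$, and the ends of any edge lie in the same layer or in consecutive layers. For every $i\geq 0$ and every $v\in L_{i+1}$ choose a neighbor $p(v)\in L_i$, the \textit{parent} of $v$.

Let $H_i$ be the graph on the vertex set $L_i$ obtained from $G[L_i\cup L_{i+1}]$ by contracting every vertex of $L_{i+1}$ into its parent. Then $H_i$ contains $G[L_i]$, and
\begin{equation}
\label{eq:parent}
p(v)w\in E(H_i)\quad\text{whenever } v\in L_{i+1},\ w\in N_G(v)\cap L_i \text{ and } w\neq p(v).
\end{equation}

\medskip

\noindent \textbf{Claim 1.} \textit{Joining a new vertex $z$ to all vertices of $H_i$ gives a planar graph.}

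\medskip

\noindent For $i=0$ the result is a triangle. For $i\geq1$, the set $L_0\cup\dots\cup L_{i-1}$ induces a connected subgraph of $G$, because following parents leads from any of its vertices to the edge $xy$. Contract this subgraph to a single vertex $z$. Every vertex of $L_i$ has a parent, and so becomes adjacent to $z$. Now delete the layers beyond $L_{i+1}$ and contract every vertex of $L_{i+1}$ into its parent. This exhibits the graph in question as a minor of $G$, so it is planar.\qed

\bigskip

\noindent \textbf{Claim 2.} \textit{The graph $H_i$ has a proper coloring $c_i:L_i\to\{0,1,2\}$.}

\medskip

\noindent Claim~1 says that $H_i$ is outerplanar, so this is a textbook fact; we recall a proof. By greedy coloring, it suffices to find a vertex of degree at most $2$ in every subgraph $H$ of $H_i$ with at least one vertex. Draw $H$ together with $z$ in the plane, and list the vertices of $H$ as $v_1,\dots,v_n$ in the circular order of their edges to $z$. If $H$ has no edge $v_av_b$ with $b-a\geq2$, then all its degrees are at most $2$. Otherwise take such an edge with $b-a$ smallest. The triangle $zv_av_b$ separates $v_{a+1}$ from all $v_j$ with $j<a$ or $j>b$. By the minimality of $b-a$, the only possible neighbors of $v_{a+1}$ in $H$ are therefore $v_a$ and $v_{a+2}$.\qed

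\bigskip

Define a coloring $\varphi$ of $G$ with the nine colors of $\{0,1,2\}^2$ by
$$\varphi(v)=\bigl(i \bmod 3,\ c_i(v)\bigr)\qquad\text{for } v\in L_i\,.$$

\medskip

\noindent \textbf{Claim 3.} \textit{The coloring $\varphi$ is proper and conflict-free.}

\medskip

\noindent Adjacent vertices in consecutive layers differ in the first coordinate. Adjacent vertices in the same layer $L_i$ differ in the second, since $G[L_i]\subseteq H_i$. Hence $\varphi$ is proper.

Let $v\in L_{i+1}$ with $i\geq0$, and let $w\neq p(v)$ be a neighbor of $v$. If $w\in L_{i+1}\cup L_{i+2}$, then $\varphi(w)$ and $\varphi(p(v))$ differ in the first coordinate. Otherwise $w\in L_i$, and they differ in the second by~\eqref{eq:parent}. So the color of $p(v)$ occurs exactly once in $N(v)$.

Finally, all neighbors of $x$ except $y$ lie in $L_1$, so the color of $y$ occurs exactly once in $N(x)$. Symmetrically, the color of $x$ occurs exactly once in $N(y)$.\qed

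\bigskip

Since a conflict-free coloring is odd, Theorem~\ref{thm:main} is proved.

\section{Further work}

Planarity served only to make the graphs $H_i$ $3$-colorable. If $G$ merely has no $K_5$ minor, the contractions in Claim~1 show that no $H_i$ has a $K_4$ minor. Every graph without a $K_4$ minor is $3$-colorable~\cite{Dir52}, so the same construction gives $\chi_{\rm pcf}(G)\leq9$ in this wider class. With the 4CT, better bounds for this class are obtained in~\cite{JimLinSam26}.

\medskip

In our construction the parents are arbitrary, the colorings $c_i$ are chosen independently of each other, and parity plays no role. Exploiting this freedom might allow the three palettes to overlap. As a step towards Conjecture~\ref{conj:five} by elementary means, we suggest matching the bound of~\cite{JimLinSam26}.

\begin{problem}
Show, without the Four Color Theorem, that every planar graph has an odd coloring with at most seven colors.
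\end{problem}

\end{document}
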